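\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\FF{{\mathbb F}}
\newcommand\I{{\mathcal I}}
\newcommand\B{{\mathcal B}}

\title[Exactness of the Bohr--Sommerfeld rule]{Potentials for which the Bohr--Sommerfeld quantization rule is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34E20, 81Q20, 34L40, 34M35}
\keywords{Bohr--Sommerfeld rule; WKB series; Morse potential; factorization method; isochronous potentials; $p$-curvature.}

\begin{document}
\maketitle

\begin{abstract}
We prove that the harmonic oscillator and the Morse potential are the only smooth potential wells for which the Bohr--Sommerfeld rule is exact. More generally, the rule is exact with a correction independent of the level only for the classical potentials of the factorization method. This is the converse of an observation of Ma and Xu. It is enough to assume the rule up to an error $o(\hbar^6)$, and $O(\hbar^6)$ is not enough. We also find all wells whose semiclassical spectrum is equally spaced. Finally, using a congruence modulo a prime for the terms of the WKB series, we show that this series does not terminate for any polynomial well of degree at least three.
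\end{abstract}

\section{Introduction and results}
The Bohr--Sommerfeld rule is older than the Schr\"odinger equation. Since the work of Wentzel, Kramers and Brillouin in 1926 it has been understood as an approximation. For the eigenvalues $E_0(\hbar)<E_1(\hbar)<\cdots$ of the operator $-\hbar^2(d/dx)^2+V$, it reads
\begin{equation}\label{bs}
S_0(E_n)=2\pi\hbar\left(n+\tfrac12\right),\qquad S_0(E)=2\int_{V<E}\sqrt{E-V(x)}\,dx .
\end{equation}
In 1932, J.L. Dunham \cite{Du} computed the corrections. They replace $S_0$ by a series $S_0+\hbar^2S_2+\hbar^4S_4+\cdots$, the WKB series. It has long been known that (\ref{bs}) gives the true eigenvalues for two potentials:
\begin{align}\label{ho}
&\mbox{Harmonic oscillator} &V(x)&=a^2x^2;\\ \label{mo}
&\mbox{Morse} &V(x)&=(a/c)^2(\exp(cx)-1)^2 .
\end{align}

For some other potentials the rule becomes exact after a small change (see \cite{RK}, and \cite{GBR} for a recent account). Bender, Olaussen and Wang \cite{BOW} summed the WKB series for the potential $\cosh^{-2}x$. D.T. Barclay \cite{Ba} did the same for $V=w^2$, when $w$ solves one of the equations ($a>0$; $b,c$ real)
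\begin{align}\label{cI}
&\mbox{Class I} &dw/dx&=a+cw+bw^2;\\ \label{cII}
&\mbox{Class II} &dw/dx&=a+bw^2+cw\sqrt{a+bw^2}.
\end{align}
These two classes had been singled out by Barclay and Maxwell \cite{BM} in a study of the supersymmetric version of the rule. They consist of the classical potentials of the factorization method of Infeld and Hull \cite{IH}. Class I contains (\ref{ho}), (\ref{mo}) and the Kratzer, Eckart and Rosen--Morse potentials. Class II contains the isotonic oscillator and the P\"oschl--Teller and Scarf potentials. For all of them
\begin{equation}\label{mx}
S_0(E_n)=2\pi\hbar\,(n+\gamma(\hbar)),
\end{equation}
where $\gamma(\hbar)$ does not depend on $n$. Ma and Xu \cite{MX} made (\ref{mx}) the basis of a method for computing spectra, and suggested that this invariance of the quantum correction is tied to shape invariance. Grandati and B\'erard \cite{GB} derived (\ref{mx}) for both classes.

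All these works start from a given potential and check the rule. We have not found in the literature a solution of the converse problems.

\textbf{Problem 1.} Find all potentials for which (\ref{bs}) is exact.

\textbf{Problem 2.} Find all potentials for which (\ref{mx}) holds with some $\gamma(\hbar)$.

\bigskip

We solve both problems, assuming neither analyticity nor symmetry. By a \textit{well} we mean a $C^\infty$ function $V\ge0$, independent of $\hbar$, on an open interval containing $0$, together with a number $E^*>0$, such that $V(0)=0$, $V''(0)>0$, the set $\{V\le E^*\}$ is compact, and $0$ is the only critical point in that set. We take Dirichlet conditions at the ends of the interval. We write $V=w^2$, where $w$ is smooth and $dw/dx>0$ on $\{V\le E^*\}$.

\begin{theorem}\label{main}
For a well $V$ and $0<M\le E^*$, the following are equivalent.
\begin{enumerate}
\item Along some sequence $\hbar\to0$ there are numbers $\gamma(\hbar)$ such that (\ref{mx}) holds with an error $o(\hbar^6)$, uniformly for $E_n$ in compact subsets of $(0,M)$.
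\item $S_2$, $S_4$ and $S_6$ are constant on $(0,M)$.
\item $S_{2k}$ is constant on $(0,M)$ for every $k\ge1$.
\item On $\{V<M\}$, the function $w$ satisfies (\ref{cI}) or (\ref{cII}).
\end{enumerate}
\end{theorem}

The error $o(\hbar^6)$ cannot be replaced by $O(\hbar^6)$ (see Remark \ref{sharp}).

\begin{corollary}\label{morse}
Condition (1) holds with $\gamma=1/2$ if and only if $V$ is given on $\{V<M\}$ by (\ref{ho}) or (\ref{mo}).
\end{corollary}

A related question is which wells have an equally spaced spectrum. Such a well is classically isochronous. Chalykh and Veselov \cite{CV} proved that the only rational isochronous potentials are the harmonic oscillator and the isotonic oscillator
\begin{equation}\label{iso}
V(x)=\frac{a^2}{4}\left(x+x_0-\frac{x_0^2}{x+x_0}\right)^2 .
\end{equation}
There are many other smooth ones, and Dorignac \cite{Do} computed the first corrections to their level spacing. The spectra of (\ref{ho}) and (\ref{iso}) are equally spaced, and we prove the converse.

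\begin{theorem}\label{equi}
Assume that $E_n(\hbar)=\mu(\hbar)n+\nu(\hbar)+o(\hbar^4)$ along some sequence $\hbar\to0$, uniformly for $E_n$ in compact subsets of $(0,M)$. Then $V$ is given on $\{V<M\}$ by (\ref{ho}) or (\ref{iso}).
\end{theorem}

The paper is arranged in this way. Section 2 puts the terms of the WKB series in a normal form. In Section 3 we turn condition (2) into an explicit formula for the even part of $dw/dx$, as a function of $w$, and two nonlinear differential equations for its odd part. Section 4 shows that these two equations have no common transcendental solution. The algebraic solutions are found in Section 5. The proofs of the results above are completed in Section 6.

One may also ask whether the WKB series can stop at a later term. We do not settle this for general wells, but the Appendix settles it for polynomials.

\begin{theorem}\label{poly}
Let $V$ be a polynomial well of degree $d\ge3$. If $2k+1$ is a prime congruent to $1$ modulo $d$, then $S_{2k}$ is not a polynomial on any interval $(0,M)$. In particular, infinitely many $S_{2k}$ are not constant.
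\end{theorem}

All our statements concern a sequence of values of $\hbar$. We make no claim about exactness at a single value.

\section{Preliminaries}
On each side of the minimum we use $u=V(x)$ as a variable, and we write $v=dV/dx$. From now on a prime denotes $d/du$. For a function $F$ of $x$, we write $F_\pm(u)$ for its values at the two points $x_-(u)<0<x_+(u)$ where $V=u$, and $[F]=F_+-F_-$.

Put $\Omega=\sqrt{E-u}$ and $d\tau=\Omega\,dx$, so that
\begin{equation}\label{q}
\partial_\tau=\frac{v}{\Omega}\,\frac{d}{du},\qquad q:=\frac{\Omega_\tau}{2\Omega}=-\frac{v}{4\Omega^3}.
\end{equation}
The function $(\Omega\theta)^{-1/2}\exp(\frac i\hbar\int\theta\,d\tau)$ solves the Schr\"odinger equation with energy $E$ if and only if
\begin{equation}\label{theta}
\theta^2=1-\hbar^2U+\hbar^2\left(\frac{3\theta_\tau^2}{4\theta^2}-\frac{\theta_{\tau\tau}}{2\theta}\right),\qquad U=q_\tau+q^2 .
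\end{equation}
There is a unique formal solution $\theta=1+\sum_{k\ge1}\hbar^{2k}\theta_{2k}$. Each $\theta_{2k}$ is a polynomial in $q,q_\tau,\ldots$ with coefficients in $\ZZ[1/2]$. It is homogeneous of weight $2k$ if $\partial_\tau^iq$ is given weight $i+1$.

For analytic $V$, Dunham's corrections are
\begin{equation}\label{dun}
S_{2k}(E)=\oint\theta_{2k}\,d\tau ,
\end{equation}
where the contour surrounds the segment $[x_-(E),x_+(E)]$. As in \cite{KLR}, we rewrite such integrals so that they make sense for smooth $V$.

Consider the functions $\phi(u)=u^{-m-1/2}h(u)$, with $m\in\ZZ$ and $h$ smooth on $[0,E^*)$. Let $\phi_{\rm reg}$ be $\phi$ minus the terms $u^{-j-1/2}$, $j\ge1$, of its expansion at $0$. We define
$$
\I\phi(E)=\int_0^E\frac{\phi_{\rm reg}(u)}{\sqrt{E-u}}\,du .
$$
Then $\frac{d}{dE}\I\phi=\I(\phi')$. Indeed, both sides vanish for $\phi=u^{-j-1/2}$, $j\ge0$, and for $\phi=O(u^{1/2})$ one integrates by parts.

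If $F$ is a smooth function of $w$ divided by a power of $w$, then $[F]$ is of the above form, because an even smooth function of $w$ is a smooth function of $u$. We set
\begin{equation}\label{oint}
\oint F\,\Omega^{-2m-1}du=\frac{2(-2)^m}{(2m-1)!!}\,\frac{d^m}{dE^m}\I[F].
\end{equation}
This agrees with the contour integral when $V$ and $Fv$ are analytic. It satisfies
\begin{equation}\label{parts}
\oint F\,\Omega^{-s-2}du=-\frac2s\oint F'\,\Omega^{-s}du,\qquad s=1,3,5,\ldots ,
\end{equation}
so exact forms can be dropped.

We use the following known result (Helffer and Robert \cite{HR}, Colin de Verdi\`ere \cite{CdV1}; see \cite{Fe} for analytic $V$). For every $N$, uniformly for $E_n$ in compact subsets of $(0,E^*)$,
\begin{equation}\label{all}
\sum_{k=0}^N\hbar^{2k}S_{2k}(E_n)=2\pi\hbar\left(n+\tfrac12\right)+O(\hbar^{2N+2}).
\end{equation}
In \cite{CdV1} the $S_{2k}$ are given by universal formulas which depend continuously on $V$ in the $C^\infty$ topology. They agree with (\ref{dun}) for analytic $V$, and hence for smooth $V$. It follows from (\ref{all}) that every $E\in(0,E^*)$ is a limit of eigenvalues as $\hbar\to0$.

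The \textit{weight} of a monomial in $v,v',v'',\ldots$ is its total number of derivatives.

\begin{lemma}\label{Tk}
For $k\ge1$ there is a polynomial $T_k$ in $v,v',v'',\ldots$, homogeneous of degree $2k-1$ and weight $2k-2$, such that
\begin{equation}\label{red}
\theta_{2k}\,d\tau=T_k\,\Omega^{-2k-3}du+\mbox{an exact form}.
\end{equation}
The denominators in $T_k$ and in the primitive are products of powers of $2$ and odd numbers in $[2k+3,6k-3]$. Moreover $T_1=-v/32$, $T_2=-A(v)/1536$ and $T_3=-B(v)/110592$, where
\begin{align}\label{A}
A(v)&=2vv'^2-5v^2v'',\\ \label{B}
B(v)&=24vv'^4-108v^2v'^2v''+132v^3v''^2+56v^3v'v'''+35v^4v''''.
\end{align}
\end{lemma}

\begin{proof}
By (\ref{q}) and induction, $\partial_\tau^iq$ is a sum of terms $F\Omega^{-i-3-2j}$, $0\le j\le i$, where $F$ is divisible by $v$ and has degree $i+1$ and weight $i-j$. The part of $\theta_{2k}\,d\tau$ which is linear in $q$ is exact. The rest is therefore of the form
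$$
\sum_{l=0}^{2k-2}F_l\,\Omega^{-2k-3-2l}du,
$$
with $F_l$ of degree $2k-1$ and weight $2k-2-l$. We integrate by parts as in (\ref{parts}), putting
\begin{equation}\label{G}
G_{2k-2}=F_{2k-2},\qquad G_l=F_l-\frac{2}{2k+3+2l}\,G_{l+1}' .
\end{equation}
Then $T_k=G_0$ has the stated properties.

From (\ref{theta}) we get, modulo $\tau$-derivatives,
\begin{gather*}
\theta_2\equiv-\tfrac12U\equiv-\tfrac12q^2,\qquad \theta_4\equiv-\tfrac18U^2\equiv-\tfrac18(q_\tau^2+q^4),\\
\theta_6\equiv-\tfrac1{32}(U_\tau^2+2U^3)\equiv-\tfrac1{32}(q_{\tau\tau}^2+10q^2q_\tau^2+2q^6).
\end{gather*}
These are the first conserved densities of the KdV equation and their Miura transforms \cite{Mi}. The formula for $T_1$ follows at once. For the others we use
\begin{align*}
-4q_\tau&=v\left(v'\Omega^{-4}+\tfrac32v\Omega^{-6}\right),\\
-4q_{\tau\tau}&=v\left((vv')'\Omega^{-5}+5vv'\Omega^{-7}+\tfrac92v^2\Omega^{-9}\right).
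\end{align*}

For the form $16(q_\tau^2+q^4)d\tau$ we have $F_0=vv'^2$, $F_1=3v^2v'$ and $F_2=\frac{37}{16}v^3$. Then (\ref{G}) gives $G_1=\frac{35}{24}v^2v'$ and $G_0=A(v)/12$.

For the form $32(q_{\tau\tau}^2+10q^2q_\tau^2+2q^6)d\tau$ we have
\begin{gather*}
F_0=2v((vv')')^2,\quad F_1=20v^2v'(vv')',\quad F_2=\tfrac{205}{4}v^3v'^2+18v^3(vv')',\\
F_3=\tfrac{375}{4}v^4v',\quad F_4=\tfrac{2773}{64}v^5 .
\end{gather*}
Then (\ref{G}) gives in turn
\begin{gather*}
G_3=\tfrac{6227}{96}v^4v',\qquad G_2=\tfrac{88}{3}v^3v'^2+\tfrac{385}{48}v^4v'',\\
G_1=4v^2v'^3+\tfrac72v^3v'v''-\tfrac{35}{24}v^4v''',\qquad G_0=B(v)/108 .
\end{gather*}
\end{proof}

The next Lemma is an Abel inversion. For $S_0$ and $S_2$, such inversions are the basic tool in the semiclassical inverse problem \cite{CdV2}.

\begin{lemma}\label{abel}
For $k\ge1$ and $m\ge0$, the function $S_{2k}$ is a polynomial of degree at most $m$ on $(0,M)$ if and only if, on $(0,M)$, $[T_k]$ is a finite linear combination of the powers $u^{j-1/2}$, $j\in\ZZ$, $j\le k+1+m$.
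\end{lemma}

\begin{proof}
By (\ref{oint}) and (\ref{red}), $S_{2k}$ is a nonzero multiple of the $(k+1)$-th derivative of $\I[T_k]$. So the first condition says that $\I[T_k]$ is a polynomial of degree at most $k+1+m$. For $j\ge0$, $\I(u^{j-1/2})$ is a nonzero multiple of $E^j$. Finally, $\I\phi=0$ on $(0,M)$ implies $\phi_{\rm reg}=0$ there, by the injectivity of the Abel transform.
\end{proof}

\section{The method and its two equations}
Write $dw/dx=f(w)$, so that $v=2wf(w)$. For $w=\sqrt u>0$ we put
\begin{equation}\label{eg}
e(u)=w\,\frac{f(w)+f(-w)}2,\qquad g(u)=w\,\frac{f(w)-f(-w)}2 .
\end{equation}
Then $v_\pm=2(g\pm e)$. The function $g$ is smooth on $[0,E^*)$ and $g(0)=0$. Also $e=u^{1/2}\ell(u)$, where $\ell$ is smooth and positive on $[0,E^*)$.

The functions $[T_1]$, $[T_2]$ and $[T_3]$ are constant multiples of $e$, $Q(g)+A(e)$ and $\B(g)$, respectively, where
\begin{align}\label{Q}
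Q(g)&=2eg'^2+4e'gg'-10egg''-5e''g^2,\\ \nonumber
\B(g)&=\tfrac12\left(B(g+e)-B(g-e)\right).
\end{align}
The expression $\B(g)$ is odd in $e$ and even in $g$. From (\ref{B}) we read off its terms with the highest derivatives:
\begin{equation}\label{top}
\B(g)=140eg(e^2+g^2)g''''+56\left((e^3+3eg^2)g'+(3e^2g+g^3)e'\right)g'''+\Theta .
\end{equation}
Here $\Theta$ is a polynomial in $g,g',g''$ and $e,e',\ldots,e''''$, of degree $2$ in $g''$.

\begin{lemma}\label{sys}
Assume that $S_2$, $S_4$ and $S_6$ are constant on $(0,M)$. Then on $(0,M)$ we have $\ell=a+bu$ with $a>0$, and
\begin{align}\label{E1}
Q(g)&=u^{1/2}r(u),\\ \label{E2}
\B(g)&=u^{1/2}R(u),
\end{align}
where $r$ is a polynomial of degree at most $2$ and $R$ is a Laurent polynomial of degree at most $3$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{abel} with $m=0$. The case $k=1$ gives $\ell$, and the case $k=3$ gives (\ref{E2}). Now $A(e)$ is a combination of the powers $u^{j-1/2}$, $0\le j\le3$. Hence, by the case $k=2$, $Q(g)$ is a combination of powers $u^{j-1/2}$, $j\le3$. Since $g$ is smooth and $g(0)=0$, we have $Q(g)=O(u^{1/2})$.
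\end{proof}

In Sections 4 and 5 we keep the assumption of Lemma \ref{sys}, and we suppose that $g$ is not identically zero on $(0,M)$. Equation (\ref{E1}) restricts the possible singularities of $g$ in the complex plane to a short list. Equation (\ref{E2}) then excludes them, with one exception which produces Class II.

If $e=t^\epsilon$ and $g=\kappa t^\alpha+\delta t^\beta$, with $t=u-u_0$, then the coefficient of $\kappa\delta$ in $Q(g)$ is $\chi_\epsilon(\alpha,\beta)t^{\alpha+\beta+\epsilon-2}$, where
\begin{equation}\label{chi}
\chi_\epsilon(\alpha,\beta)=4\alpha\beta+4\epsilon(\alpha+\beta)-10\alpha(\alpha-1)-10\beta(\beta-1)-10\epsilon(\epsilon-1).
\end{equation}
In particular, $Q(t^\alpha)=\frac12\chi_\epsilon(\alpha,\alpha)t^{2\alpha+\epsilon-2}$. The roots in $\alpha$ of $\chi_\epsilon(\alpha,\alpha)$ are
\begin{equation}\label{roots}
\begin{array}{llll}
\epsilon=0:&0,\ \frac54;&\qquad\epsilon=\frac12:&\alpha_\pm=\frac34\pm\frac{\sqrt{46}}{8};\\[4pt]
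\epsilon=1:&0,\ \frac74;&\qquad\epsilon=\frac32:&1\pm\frac{\sqrt{34}}{8}.
\end{array}
\end{equation}

\begin{lemma}\label{rnz}
The polynomial $r$ is not zero.
\end{lemma}

\begin{proof}
Assume $r=0$. Let $(u_1,u_2)$ be a component of $\{g\ne0\}$, so that $g(u_1)=0$. On this interval $h=g'/g$ satisfies the Riccati equation
\begin{equation}\label{ric}
10eh'+8eh^2-4e'h+5e''=0,
\end{equation}
and so $z=|g|^{4/5}$ satisfies $5ez''-2e'z'+2e''z=0$.

If $u_1>0$, it is a regular point of this linear equation. Then $z$ has a simple zero at $u_1$, and $|g|\sim C(u-u_1)^{5/4}$. If $u_1=0$, it is a regular singular point with exponents $\frac45\alpha_\pm$, which do not differ by an integer. Then $|g|\sim Cu^{\alpha_\pm}$. In both cases $C\ne0$ and the exponent is not an integer, which is impossible for a smooth function.
\end{proof}

\section{Transcendental case}
On any interval where $g\ne0$, equation (\ref{E1}) can be solved for $g''$, so $g$ is analytic there. The next Lemma uses Puiseux expansions with respect to the dependent variable, as in the classical theory of first order equations (see \cite{In}, ch. XIII).

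\begin{lemma}\label{alg}
On each component of $\{g\ne0\}$, the function $g$ is algebraic.
\end{lemma}

\begin{proof}
Let $K$ be the algebraic closure of $\CC(u)$, with the derivation $d/du$. Assume that $g$ is transcendental over $K$.

\textit{Step 1: $g'$ is algebraic over $K(g)$.} By (\ref{E1}) and its derivatives, $g''$, $g'''$ and $g''''$ are polynomials in $g'$ over $K(g)$, with leading terms
$$
\frac15\,\frac{g'^2}{g},\qquad-\frac3{25}\,\frac{g'^3}{g^2},\qquad\frac{21}{125}\,\frac{g'^4}{g^3}.
$$
So (\ref{E2}) becomes a polynomial equation of degree at most $4$ in $g'$. The coefficient of $g'^4$ is the part odd in $e$ of
$$
24(g+e)-\frac{108}5\,\frac{(g+e)^2}{g}-\frac{36}{25}\,\frac{(g+e)^3}{g^2}+\frac{147}{25}\,\frac{(g+e)^4}{g^3}.
$$
This is $\frac{552}{25}e^3g^{-2}\ne0$, which proves Step 1.

Let $n$ be the degree of $g'$ over $K(g)$. At each point $g_0\in K\cup\{\infty\}$, the minimal polynomial of $g'$ has $n$ distinct roots $P$, which are Puiseux series in $g-g_0$ (or $1/g$) over $K$. Each root gives an embedding of $K(g,g')$ in the field of these series. A derivation extends uniquely to an algebraic extension, so the embedding carries $d/du$ to $\partial_u+P\partial_g$. Hence (\ref{E2}) holds for the series, and (\ref{E1}) reads
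\begin{equation}\label{P}
2eP^2+4e'gP-10eg(P_u+PP_g)-5e''g^2=u^{1/2}r .
\end{equation}

\textit{Step 2: the points $g_0\ne0$.} Let $g_0$ be finite and nonzero, and let $P\sim\kappa(g-g_0)^\rho$ with $\rho<0$. Then $egPP_g$ is more singular than all the other terms in (\ref{P}), a contradiction. So $P$ has no pole at $g_0$.

At $g_0=\infty$, let $P\sim\kappa g^\rho$ with $\rho>1$. The leading term of (\ref{P}) is $(2-10\rho)e\kappa^2g^{2\rho}\ne0$, again a contradiction. So $P=hg+o(g)$ with $h\in K$. The coefficient of $g^2$ in (\ref{P}) shows that $h$ solves (\ref{ric}).

\textit{Step 3: the point $g_0=0$.} A leading exponent $\rho<0$ is impossible, since $2-10\rho\ne0$. A leading exponent $\rho>0$ is impossible by Lemma \ref{rnz}. Hence $P=\kappa+\cdots$, where $\kappa^2=r/(2\ell)$.

Suppose that $\delta g^\beta$ is the first term of $P$ with a non-integer exponent. The first such term in (\ref{P}) is $(4-10\beta)e\kappa\delta g^\beta$, so $\beta=2/5$. Then $g''$ has order $g^{-3/5}$, $g'''$ has order exactly $g^{-8/5}$, and $gg''''\sim-\frac85\kappa g'''$. By (\ref{top}),
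$$
\B(g)\sim\left(-140\cdot\tfrac85+56\right)e^3\kappa g'''=-168\,e^3\kappa g''',
$$
which contradicts (\ref{E2}).

Thus $P=\kappa+P_1g+P_2g^2+\cdots$. The coefficient of $g^j$ in (\ref{P}) expresses $(4-10j)e\kappa P_j$ in terms of the previous coefficients and their derivatives. So $P$ is determined by $\kappa$, and $n\le2$. For $j=1$ we get
\begin{equation}\label{P1}
P_1=\frac{2e'}{3e}-\frac{5\kappa'}{3\kappa},
\end{equation}
which does not depend on the sign of $\kappa$.

\textit{Step 4: the contradiction.} By Steps 2 and 3, the trace of $g'$ over $K(g)$ is a polynomial in $g$ of degree at most $1$. We compute its coefficient of $g$ at $g=0$ and at $g=\infty$. This shows that $P_1$ is the mean of $n\le2$ solutions $h\in K$ of (\ref{ric}).

Expand the elements of $K$ in Puiseux series at $u=0$. A solution of (\ref{ric}) cannot have order less than $-1$, because $eh^2$ would dominate. It cannot be $o(1/u)$, because $e''$ would dominate. So $h\sim\alpha/u$ with $\chi_{1/2}(\alpha,\alpha)=0$, that is, $\alpha=\alpha_\pm$. The coefficient of $1/u$ in $P_1$ is then either irrational or equal to $3/4$. But by (\ref{P1}) it is $(2-5m)/6$, where $m\ge0$ is the order of $r$ at $0$. This is a contradiction.
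\end{proof}

\begin{corollary}\label{glob}
The function $g$ is analytic on $[0,M)$ and algebraic.
\end{corollary}

\begin{proof}
Let $u_1\in[0,M)$ be an endpoint of a component of $\{g\ne0\}$. On that side of $u_1$, $g$ is the sum of a nonzero Puiseux series. Since $g$ is smooth, this series is its Taylor series. In particular $u_1$ is an isolated zero. If $u_1>0$, the same argument applies on the other side, so $g$ is analytic at $u_1$. A nonzero algebraic function has finitely many zeros, and hence we cover $[0,M)$ in finitely many steps.
\end{proof}

\section{Algebraic case}
Equations (\ref{E1}) and (\ref{E2}) now hold for every branch of $g$ in the complex plane. At a point $u_0\ne0$, their right hand sides and the function $e$ are holomorphic.

\begin{lemma}\label{loc}
Every branch of $g^2$ is holomorphic at every point $u_0\in\CC\setminus\{0\}$. It can have a simple zero at $u_0$ only if $\ell(u_0)=0$.
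\end{lemma}

\begin{proof}
Put $t=u-u_0$. Write $e=e_0t^\epsilon+\cdots$ with $\epsilon\in\{0,1\}$, and $g=\kappa t^\alpha+\cdots$, where $e_0\kappa\ne0$. By (\ref{E1}) and (\ref{roots}), either $2\alpha+\epsilon-2$ is a nonnegative integer, or $\alpha=0$, or $(\epsilon,\alpha)$ is $(0,\frac54)$ or $(1,\frac74)$.

We exclude the last two cases using (\ref{E2}). The part of $\B(g)$ which does not contain $g$ is holomorphic, and the rest has degree $2$ or $4$ in $g$. In both cases $\alpha>\epsilon$, so the part of degree $4$ has higher order than the part of degree $2$.

If $(\epsilon,\alpha)=(0,\frac54)$, the leading term of the part of degree $2$ is that of
$$
e_0^3\left(132g''^2+56g'g'''+140gg''''\right),
$$
namely $\frac{1725}{32}e_0^3\kappa^2t^{-3/2}$. If $(\epsilon,\alpha)=(1,\frac74)$, it is that of
\begin{multline*}
e_0^3\big(144tg'^2+96gg'-216t(g+tg')g''+132t^3g''^2\\
+56t^2(3g+tg')g'''+140t^3gg''''\big),
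\end{multline*}
namely
$$
8\alpha(41\alpha^3-165\alpha^2+178\alpha-24)\,e_0^3\kappa^2t^{2\alpha-1}=\tfrac{861}{32}\,e_0^3\kappa^2t^{5/2}.
$$
Neither term is holomorphic. Hence $2\alpha$ is a nonnegative integer, and $\alpha=1/2$ is possible only if $\epsilon=1$.

It remains to prove that all the exponents of $g$ lie in $\alpha+\ZZ$. Otherwise, let $\delta t^\beta$ be the first term with $\beta-\alpha\notin\ZZ$. The earlier terms contribute only integer powers to $Q(g)$, and $\alpha+\beta\notin\ZZ$. So (\ref{E1}) forces $\chi_\epsilon(\alpha,\beta)=0$, with $\beta>\alpha$ rational.

If $\alpha>(5+2\epsilon)/4$, then $\chi_\epsilon(\alpha,\alpha)<0$ and $\chi_\epsilon(\alpha,\beta)$ decreases for $\beta\ge\alpha$, so there is no such $\beta$. In the remaining cases, the root $\beta>\alpha$ of (\ref{chi}) is:
$$
\begin{array}{c|cccccc}
(\epsilon,\alpha)&(0,0)&(0,1)&(1,0)&(1,\frac12)&(1,1)&(1,\frac32)\\[2pt] \hline
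\rule{0pt}{14pt}\beta&1&\frac75&\frac75&\frac{8+\sqrt{109}}{10}&2&\frac{10+\sqrt{85}}{10}
\end{array}
$$
Only $\beta=7/5$ is admissible, with $(\epsilon,\alpha)=(0,1)$ or $(1,0)$. Then $g$ and $g'$ are bounded, $g''$ has order $t^{-3/5}$, $g'''$ has order exactly $t^{-8/5}$, and $tg''''\sim-\frac85g'''$. By (\ref{top}), $\B(g)\sim-168\,e_0^3\kappa g'''$ in the first case, and $\B(g)\sim-168\,e_0\kappa^3g'''$ in the second. Both contradict (\ref{E2}).
\end{proof}

\begin{theorem}\label{sol}
There is a real number $c$ such that $g=cu$ or $g=cu\sqrt{a+bu}$ on $(0,M)$.
\end{theorem}

\begin{proof}
By Lemma \ref{loc}, $g^2$ continues holomorphically along every path in $\CC\setminus\{0\}$. By Corollary \ref{glob}, the branch we start from is holomorphic at $0$. A loop around $0$ generates the fundamental group of $\CC\setminus\{0\}$. So $g^2$ is entire and algebraic, that is, a polynomial $Y$. It vanishes at $0$ to an even order, at least $2$.

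At infinity we have $g\sim\kappa u^\alpha$ with $2\alpha=\deg Y$. The function $e$ has order $u^\epsilon$ there, where $\epsilon=3/2$ if $b\ne0$ and $\epsilon=1/2$ if $b=0$. By (\ref{roots}), $\chi_\epsilon(\alpha,\alpha)\ne0$. Then (\ref{E1}) gives $2\alpha+\epsilon-2\le5/2$.

If $b\ne0$, then $\deg Y\le3$. By Lemma \ref{loc}, $Y$ is a multiple of $u^2$ or of $u^2(a+bu)$, and the Theorem follows.

If $b=0$, then $\deg Y\le4$ and $Y$ has no simple zeros. Hence $g=cu+c_2u^2$. Assume $c_2\ne0$. The linearization of (\ref{B}) at $v=u^2$ is
$$
\phi\mapsto240u^4\phi-96u^5\phi'+96u^6\phi''+112u^7\phi'''+35u^8\phi'''' .
$$
Taking $\phi=e=au^{1/2}$, we find at infinity
\begin{equation}\label{cub}
\B(g)\sim\tfrac{2835}{16}\,a\,c_2^4\,u^{9/2}.
\end{equation}
But the right hand side of (\ref{E2}) is $O(u^{7/2})$. So $c_2=0$.
\end{proof}

\section{The exact wells}
\subsection{Classes I and II}
The next Lemma is known (see \cite{Ba}, \cite{GB}). We include a short proof by residues.

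\begin{lemma}\label{conv}
If $w$ satisfies (\ref{cI}) or (\ref{cII}), then $S_{2k}$ is constant for every $k\ge1$. Moreover $S_2=-\pi b/4$, and if $b=0$ then $S_{2k}=0$ for every $k\ge1$.
\end{lemma}

\begin{proof}
The functions $S_{2k}$ are analytic in $E$ and continuous in $a,b,c$. So we may take $E$ small and the parameters generic. For Class I we put $z=w$ and $\Lambda=\Omega$. Then
$$
\partial_\tau=\frac{a+cz+bz^2}{\Lambda}\,\partial_z,\qquad q=-\frac{z(a+cz+bz^2)}{2\Lambda^3},\qquad\Lambda^2=E-z^2 .
$$
For Class II we put $z=w/\eta$ and $\Lambda=\Omega/\eta$, where $\eta=\sqrt{a+bw^2}$. Then
$$
\partial_\tau=\frac{(1+cz)(1-bz^2)}{\Lambda}\,\partial_z,\qquad q=-\frac{z(1+cz)}{2\Lambda^3},\qquad a\Lambda^2=E-(a+bE)z^2 .
$$

In both cases $q$ and the vector field $\partial_\tau$ are holomorphic on the Riemann sphere outside the segment joining the zeros of $\Lambda$. So is $\theta_{2k}$. Hence $S_{2k}$ is a sum of residues at the zeros of $\partial_\tau$, which are simple. At such a zero all the $\tau$-derivatives of $q$ vanish, and (\ref{theta}) gives $\theta_{2k}=\binom{1/2}{k}(-q^2)^k$.

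The points where $q=0$ contribute nothing. The remaining ones are $z=\infty$ for Class I, and $z=\pm b^{-1/2}$ for Class II, where $\Lambda^2=-1/b$. At these points neither $q$ nor the residue of $d\tau$ depends on $E$. So $S_{2k}$ is constant.

For Class I we have $q^2=-b^2/4$ at infinity, and the residue of $d\tau$ is $\pm i/b$. Thus $S_{2k}$ is a universal multiple of $b^{2k-1}$, and it vanishes for $b=0$. For $b=0$, Class II is contained in Class I. Finally, in both classes $[T_1]=-\frac18(au^{1/2}+bu^{3/2})$ and $\I(u^{3/2})=\frac{3\pi}8E^2$. Then (\ref{oint}) gives $S_2=-\pi b/4$.
\end{proof}

We can now prove the first two results of the Introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). Given $E,\tilde E\in(0,M)$, choose eigenvalues $E_n\to E$ and $E_m\to\tilde E$ along the sequence. Comparing (\ref{mx}) with (\ref{all}), we get
$$
\sum_{k=1}^3\hbar^{2k}\left(S_{2k}(E_n)-S_{2k}(E_m)\right)=o(\hbar^6).
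$$
Dividing by $\hbar^2$ shows that $S_2$ is constant. The term $k=1$ then disappears, and the same argument applies to $S_4$, and then to $S_6$. This proves (2).

Assume (2). By Lemma \ref{sys} and Theorem \ref{sol}, $\ell=a+bu$, and $g$ is $cu$ or $cu\sqrt{a+bu}$ (with $c=0$ if $g$ vanishes identically). By (\ref{eg}), this is (4).

Lemma \ref{conv} shows that (4) implies (3), and (\ref{all}) shows that (3) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{morse}]
If (1) holds with $\gamma=1/2$, then (\ref{all}) gives $S_2=0$. By Theorem \ref{main} and Lemma \ref{conv}, $w$ belongs to one of the two classes and $b=0$. Renaming $c$ if necessary, we have $dw/dx=a+cw$ and $w(0)=0$. This gives (\ref{ho}) for $c=0$ and (\ref{mo}) for $c\ne0$. The converse follows from Lemma \ref{conv} and (\ref{all}).
\end{proof}

\begin{remark}\label{sharp}
Consider the well defined near $0$ by $dw/dx=1+w^3$. Here $e=u^{1/2}$, $g=u^2$ and $Q(g)=-\frac{27}4u^{5/2}$. By Lemma \ref{abel}, $S_2$ and $S_4$ are constant, while (\ref{cub}) shows that $S_6$ is not. So this well satisfies (\ref{mx}) with an error $O(\hbar^6)$, although it belongs to neither class.
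\end{remark}

\subsection{Equally spaced spectra}
Here the corrections $S_2$ and $S_4$ are enough.

\begin{proof}[Proof of Theorem \ref{equi}]
By (\ref{all}), the number of eigenvalues in a fixed subinterval of $(0,M)$ is of order $1/\hbar$. So $\mu(\hbar)$ is of order $\hbar$. It follows that, at the eigenvalues, $S_0+\hbar^2S_2+\hbar^4S_4$ equals an affine function of $E$, depending on $\hbar$, up to $o(\hbar^4)$. Take the second divided difference at three eigenvalues tending to three given distinct points. We find in turn that $S_0$, $S_2$ and $S_4$ are affine on $(0,M)$.

By Lemma \ref{abel}, $\ell=a+bu+b_2u^2$, and $Q(g)$ is a finite combination of powers of $u^{1/2}$. On the other hand,
$$
\frac{dS_0}{dE}=\I\left[\frac1v\right],\qquad\left[\frac1v\right]=\frac{e}{e^2-g^2}.
$$
Since $dS_0/dE$ is constant, $[1/v]$ is a multiple of $u^{-1/2}$. Letting $u\to0$, we see that the factor is $1/a$. Hence
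$$
g^2=u\,\ell\,(\ell-a)=u^2\,\ell\,(b+b_2u).
$$

If $g=0$, then $\ell=a$ and we get (\ref{ho}). Otherwise $b>0$, because the square of a smooth real function cannot vanish to odd order.

Assume $b_2\ne0$. Then $g^2$ has a simple zero at $u_0=-b/b_2\ne0$, and $\ell(u_0)=a\ne0$. Since $\chi_0(\frac12,\frac12)\ne0$, the continuation of $Q(g)$ has a pole at $u_0$, which is impossible.

So $b_2=0$, and $w$ satisfies (\ref{cII}) with $c^2=b$. The solution with $w(0)=0$ is $w=\frac a2\left(x+x_0-x_0^2/(x+x_0)\right)$, where $x_0=-1/(c\sqrt a)$. This is (\ref{iso}).
\end{proof}

\section{Appendix}
This Appendix is devoted to Theorem \ref{poly}. By homogeneity,
$$
T_k(u^\alpha)=t_k(\alpha)\,u^{(2k-1)\alpha-2k+2},
$$
where $t_k$ is a polynomial with rational coefficients. The first of these polynomials appear, in another normalization, in \cite{BOW}. We need to know that $t_k(1-1/d)\ne0$ for suitable $k$.

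Let $p=2k+1\ge5$ be prime. No odd number in $[2k+3,6k-3]=[p+2,3p-6]$ is divisible by $p$. So, by Lemma \ref{Tk}, the identity (\ref{red}) can be reduced modulo $p$.

The proof of the next Lemma uses two standard facts about $p$-curvature (see \cite{Ka}). Let $\partial$ be a derivation of a field of characteristic $p$ with $\partial^p=0$. Then the $p$-th power of a connection is a linear map. In rank one it is given by Jacobson's formula: if $\partial\hbar=0$, then
$$
(\hbar\partial-h)^p=-\Xi(h),\qquad\Xi(h)=h^p+\hbar^{p-1}\partial^{p-1}h .
$$

\begin{lemma}\label{cong}
Let $p=2k+1\ge5$ be prime. There is a nonzero $C_p\in\FF_p$ such that, for every nonzero $v\in\FF_p(u)$,
$$
T_k(v)=C_p\,v^p\left(\frac{d^{k-1}}{du^{k-1}}\,\frac1v\right)^2 .
$$
\end{lemma}

\begin{proof}
We work in the field $\FF_p(u,E,\Omega)((\hbar))$, where $\Omega^2=E-u$. The derivation $\partial=d/du$ satisfies $\partial^p=0$. Put $y=1/v$ and
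$$
\nabla=\hbar\partial-y\begin{pmatrix}0&1\\ E-u&0\end{pmatrix}.
$$
The map $\nabla^p$ is linear, and the entries of its matrix are polynomials in $E$ and $\hbar$ over $\FF_p(u)$.

Put $\sigma=\Omega\left(1+\sum_{j\ge1}(-\hbar^2)^j\theta_{2j}\right)$. By (\ref{theta}), the two series $\rho_\pm=\pm\sigma-\hbar v\sigma'/(2\sigma)$ satisfy $\hbar v\rho'+\rho^2=\Omega^2$. Hence the vectors $\xi_\pm=(1,\rho_\pm)^t$ satisfy
$$
\nabla(\phi\,\xi_\pm)=(\hbar\phi'-y\rho_\pm\phi)\,\xi_\pm
$$
for every scalar $\phi$. The eigenvalues of $\nabla^p$ are therefore $-\Xi(y\rho_\pm)$. Since $\Xi$ is additive, they differ by $2\,\Xi(y\sigma)$. The square of this difference is the discriminant of $\nabla^p$. So $\Xi(y\sigma)^2$ is a polynomial in $E$ and $\hbar$.

We have $(y\sigma)^p=y^p\Omega^p+O(\hbar^{2p})$. The coefficient of $\hbar^{2p-2}$ in $\Xi(y\sigma)^2$ is then
$$
2(-1)^ky^p\Omega^p\,\partial^{p-1}(y\Omega\theta_{2k})+\left(\partial^{p-1}(y\Omega)\right)^2 .
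$$
Since $\partial^{p-1}$ kills derivatives, (\ref{red}) allows us to replace $y\Omega\theta_{2k}$ by $T_k\Omega^{-p-2}$. We multiply by $\Omega^{2p}$ and use that $\partial(\Omega^p)=0$. We find that
$$
2(-1)^ky^p\,\partial^{p-1}\left(T_k(E-u)^{p-1}\right)+\left(\partial^{p-1}\left(y(E-u)^{k+1}\right)\right)^2
$$
is a polynomial in $E$ divisible by $(E-u)^p$. Evaluating it at $E=u$, we get
$$
2(-1)^k(p-1)!\,y^pT_k+\left(\frac{(p-1)!}{(k-1)!}\,\partial^{k-1}y\right)^2=0 .
$$
\end{proof}

For instance, $A(v)\equiv2v^5((1/v)')^2$ modulo $5$, and $B(v)\equiv6v^7((1/v)'')^2$ modulo $7$, as can be checked directly from (\ref{A}) and (\ref{B}).

\begin{proof}[Proof of Theorem \ref{poly}]
Put $p=2k+1$, $\alpha=1-1/d$ and $m=1+(p-1)/d$. Then $m$ is an integer, $1\le m\le k+1$, and $\alpha\equiv m$ modulo $p$. Lemma \ref{cong} for $v=u^m$ gives
$$
t_k(\alpha)\equiv t_k(m)\equiv C_p\left(m(m+1)\cdots(m+k-2)\right)^2\pmod p .
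$$
All the factors lie between $1$ and $p-1$. Hence $t_k(\alpha)\ne0$.

Assume that $S_{2k}$ is a polynomial on some interval $(0,M)$. By Lemma \ref{abel}, $[T_k]$ is a finite combination of powers of $u$ with exponents in $\frac12+\ZZ$. This identity persists when the algebraic functions $x_\pm(u)$ are continued to a neighbourhood of infinity.

There $x_+$ and $x_-$ are still two different roots of $V(x)=u$. So $x_\pm\sim\zeta_\pm Cu^{1/d}$, where $C\ne0$ and $\zeta_+\ne\zeta_-$ are $d$-th roots of unity. Then $v_\pm\sim(d/C)\zeta_\pm^{-1}u^\alpha$. Since $2k-1\equiv-1$ modulo $d$, we obtain
$$
[T_k]\sim t_k(\alpha)\,(d/C)^{2k-1}(\zeta_+-\zeta_-)\,u^{1-(2k-1)/d}.
$$
The coefficient is not zero, and the exponent lies in $\frac1d+\ZZ$. For $d\ge3$ this is a contradiction.

The last assertion of the Theorem follows from Dirichlet's theorem on primes in arithmetic progressions.
\end{proof}

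\end{document}
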